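\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary words and pronilpotent subgroups]{Arbitrary words and pronilpotent subgroups\\ in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E18; Secondary 20D20, 20E10, 20F50}

\begin{abstract}
Let $w$ be an arbitrary group word. We prove that the verbal subgroup $w(G)$ of a profinite group $G$ is locally finite if and only if every pronilpotent subgroup generated by quotients $a^{-1}b$ of two $w$-values is periodic. Single $w$-values do not suffice in general. We show that they do suffice for a wide class of words, which includes the Engel words, all words $[u,y]$ with $y$ not occurring in $u$, and multilinear commutators in powers of the variables.
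\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{word} is a nontrivial element of a free group. We write $G_w$ for the set of values of a word $w$ in a group $G$, and $w(G)$ for the verbal subgroup generated by~$G_w$. Subgroups of profinite groups are closed, and generation is topological. A \emph{multilinear commutator} is a commutator in which no variable is repeated, and a \emph{non-commutator word} is a word outside the derived subgroup of the free group. We say that $w$ \emph{detects} a word $v$ if, in every finite group $G$, each abelian minimal normal subgroup that is not centralized by $v(G)$ contains a nontrivial $w$-value. A word that detects itself is called \emph{detecting}.

Khukhro and Shumyatsky \cite[Theorem~1.1]{ks} proved that, for a multilinear commutator $w$, the verbal subgroup $w(G)$ of a profinite group is locally finite as soon as the pronilpotent subgroups generated by $w$-values are periodic. The case $w=[x,y]$ is due to Detomi, Morigi and Shumyatsky \cite{dms2}. Our first aim is to extend this theorem to many other words.

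\begin{theorem}\label{main}
Let $w$ be a detecting word, or let $w=c(u_1,\dots,u_k)$, where $c$ is a multilinear commutator of weight $k\geq 2$ and the $u_i$ are non-commutator words in disjoint sets of variables. If every pronilpotent subgroup of a profinite group $G$ generated by $w$-values is periodic, then $w(G)$ is locally finite and has finite exponent.
\end{theorem}

A single variable is clearly detecting. The following list shows the scope of the theorem.

\begin{proposition}\label{words}
The following words are detecting:
\begin{itemize}
\item[(a)] every word in the derived subgroup of the free group that is not a law of any finite non-nilpotent group;
\item[(b)] every simple commutator $[x_{i_1},x_{i_2},\dots,x_{i_k}]$ with $i_1\ne i_2$ and arbitrary repetitions, in particular, every Engel word;
\item[(c)] every word $c(u_1,\dots,u_k)$, where $c$ is a multilinear commutator and the $u_i$ are words in disjoint sets of variables, at least one of which is detecting;
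\item[(d)] every word $[u,y,\dots,y]$, where $u$ is detecting and does not involve~$y$.
\end{itemize}
\end{proposition}

Part (c) contains the multilinear commutators, and it allows all their variables but one to be replaced by arbitrary words. This leads to our second aim, a theorem with no restriction on the word.

\begin{theorem}\label{all}
Let $w$ be any word and $G$ a profinite group. The verbal subgroup $w(G)$ is locally finite if and only if every pronilpotent subgroup generated by elements of the form $a^{-1}b$, with $a,b\in G_w$, is periodic. In this case $w(G)$ has finite exponent.
\end{theorem}

The number of $w$-values in Theorem~\ref{all} cannot be lowered from two to one; equivalently, Theorem~\ref{main} needs some restriction on~$w$ (Example~\ref{example}).

The proofs depend on the classification of finite simple groups and on Zelmanov's theorem \cite{zel} that periodic profinite groups are locally finite. We also use the theorem in the recent preprint of Peng and Yang \cite[Theorem~1.1]{py} that periodic profinite groups have finite exponent. Its only role is to replace ``periodic'' by ``of finite exponent'' in the hypotheses. For multilinear commutators the finiteness of the exponent already follows from \cite{ks} and \cite{py}; what is new here is the range of words.

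There are quantitative versions for finite groups, which do not depend on \cite{py}.

\begin{corollary}\label{finite}
The exponent of the verbal subgroup $w(G)$ of a finite group $G$ is bounded in terms of $w$ and $e$ in each of the following cases:
\begin{itemize}
\item[(a)] $w$ is as in Theorem~\ref{main}, and all nilpotent subgroups generated by $w$-values have exponent dividing~$e$;
\item[(b)] $w$ is arbitrary, and all nilpotent subgroups generated by elements $a^{-1}b$, with $a,b\in G_w$, have exponent dividing~$e$.
\end{itemize}
\end{corollary}

Part (a) was known for multilinear commutators \cite{shu}, and for Engel words and the words $[x^n,y_1,\dots,y_k]$ \cite[Theorem~A]{dms1}. For arbitrary words, \cite[Theorem~B]{dms1} obtains a bound from nilpotent subgroups generated by products of $k$ values of $w$, for some $k=k(e)$. Part (b) implies that result with $k=e$, since $a^{-1}b=a^{e-1}b$ when $a^e=1$.

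Two questions are not settled here. We do not determine all the words for which Theorem~\ref{main} holds. Nor have we been able to decide whether, for a multilinear commutator $w$, it is enough to assume that the $w$-values have finite order; see the conjecture discussed in \cite[\S\,1]{ks}.

As in \cite{ks}, the main task is to construct a normal series of finite length.

\begin{theorem}\label{series}
Suppose that $w$ detects $v$ and that every pronilpotent subgroup of a profinite group $G$ generated by $w$-values has finite exponent. Then $v(G)$ has a finite series of subgroups normal in $G$ in which every factor is pronilpotent or has finite exponent.
\end{theorem}

We take from \cite{ks} the idea of covering non-central chief factors by a $p$-subgroup generated by $w$-values, as well as the use of the theorems of Jones \cite{jones} and Mann \cite{mann}. The definition of a detecting word is modelled on a property of multilinear commutators found by Acciarri and Shumyatsky \cite[Lemma~2.3]{as}. However, the treatment of infinitely many primes in \cite{ks} relies on the solubility of groups satisfying the law $w=1$, which is not available to us. We use instead the following theorem, which is in the spirit of the results of Bhattacharjee \cite{bha} and Ab\'ert \cite{abert} on iterated wreath products.

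A \emph{sparse tower} is a sequence of finite groups $B_1=A_1$ and $B_i=A_i\rtimes B_{i-1}$, where each $A_i$ is a nontrivial $r_i$-group for a prime $r_i$, such that for all $i\geq 2$
\begin{itemize}
\item[(T1)] $\Phi(A_i)=[A_i,A_i]\leq Z(A_i)$;
\item[(T2)] $A_i/\Phi(A_i)$ is an irreducible $B_{i-1}$-module on which $A_{i-1}$ acts nontrivially;
\item[(T3)] $r_i>|B_{i-1}|^{2|B_{i-1}|}$.
\end{itemize}

\begin{theorem}\label{tower}
Let $B$ be the inverse limit of a sparse tower. For every $d$, almost every $d$-tuple of elements of $B$, with respect to Haar measure, is a basis of an abstract free group.
\end{theorem}

For a profinite group $G$, we write $\gamma_\infty(G)$ for the smallest normal subgroup with pronilpotent quotient, $G^n$ for the subgroup generated by the $n$th powers, $O_\pi(G)$ for the largest normal pro-$\pi$ subgroup, and $\pi(G)$ for the set of primes dividing the order of~$G$. A \emph{normal section} of $G$ is a quotient $X/Y$ of two normal subgroups. It is a \emph{chief factor} if it is a minimal normal subgroup of $G/Y$; chief factors are finite.

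\section{Detecting words}

In this section we prove Proposition~\ref{words} and two related facts needed later.

\begin{lemma}\label{l-comm}
Suppose that $w$ detects $v$, and let $u$ be a word having no variable in common with~$w$. If $v'$ is a word such that $v'(G)\leq v(G)\cap u(G)$ for all finite groups $G$, then $[w,u]$ and $[u,w]$ detect~$v'$.
\end{lemma}

\begin{proof}
Let $V$ be an abelian minimal normal subgroup not centralized by $v'(G)$. Then neither $v(G)$ nor $u(G)$ centralizes~$V$. The normal subset $G_w\cap V$ contains a nontrivial element, so it generates~$V$. Hence some $b\in G_w\cap V$ fails to commute with some $a\in G_u$, and $[b,a]$ and $[a,b]$ are the required values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{words}]
Part (c) follows from Lemma~\ref{l-comm} by induction on the weight of~$c$. For the other parts, let $w$ be the word in question, and let $V$ be an abelian minimal normal $p$-subgroup of a finite group $G$ not centralized by $w(G)$. Then $G/C_G(V)$ is not a $p$-group, so some $p'$-element $g$ acts nontrivially on~$V$. The endomorphism $\theta\colon a\mapsto [a,g]$ of $V$ is nonzero and semisimple, and so all its powers are nonzero.

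(a) The group $V\langle g\rangle$ is not nilpotent, so $w$ takes a nontrivial value on it. This value lies in the derived subgroup of $V\langle g\rangle$, and hence in~$V$.

(b) Substituting $ga$, with $a\in V$, for $x_{i_1}$, and $g$ for all other variables, we obtain the value $\theta^{k-1}(a)$.

(d) Since $w(G)\leq u(G)$, the subgroup $V$ is generated by $u$-values. Therefore no power of $\theta$ vanishes on $G_u\cap V$.
\end{proof}

\begin{lemma}\label{l-powers}
Let $c$ be a multilinear commutator of weight $k\geq 2$, and let $n\geq 1$. Then $c(x_1^n,\dots,x_k^n)$ detects $c(x_1^{n^2},\dots,x_k^{n^2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-comm} and induction on $k$, it suffices to show that $[x^n,y^n]$ detects~$z^{n^2}$. Let $V$ be an abelian minimal normal $p$-subgroup of a finite group $G$ containing no nontrivial value of $[x^n,y^n]$, and let $g\in G$. If $p\nmid n$, then $V$ consists of $n$th powers, so $[V,g^n]=1$. Suppose that $p\mid n$. For $a\in V$ the value $[(g^a)^n,g^n]=[g^n,a,g^n]$ lies in $V$ and is therefore trivial. Thus $(g^n-1)^2=0$ on~$V$. It follows that $g^{np}$, and hence $g^{n^2}$, centralizes~$V$.
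\end{proof}

\begin{lemma}\label{l-prof}
Suppose that $w$ detects~$v$. If an abelian minimal normal subgroup $V$ of a profinite group $G$ is not centralized by $v(G)$, then $V$ is generated by $w$-values.
\end{lemma}

\begin{proof}
For each open normal subgroup $U$ with $U\cap V=1$, the set of tuples $g$ such that $w(g)\in (V\setminus\{1\})U$ is closed and nonempty. By compactness some tuple belongs to all these sets. It gives a nontrivial $w$-value in $V$, whose conjugates generate~$V$.
\end{proof}

\section{Free subgroups in limits of towers of finite groups}

Here we prove Theorem~\ref{tower}. Let $B$ be the inverse limit of a sparse tower, let $N_j$ be the kernel of $B\to B_j$, and put $N_0=B$. Every prime in $\pi(N_j)$ is at least $r_{j+1}$. By (T2) we have $[A_i,A_{i-1}]=A_i$ for all $i\geq 2$, whence
\begin{equation}\label{e-der}
N_{j+1}\leq [N_j,N_j].
\end{equation}

All complex representations are continuous, finite-dimensional and unitary, and act on the right. The \emph{level} of an irreducible representation $\rho$ of $B$ is the least $i$ such that $N_i\leq\ker\rho$. The symbols $\E$ and $\Pr$ refer to a Haar-random tuple $g\in B^d$. For a word $u$ in $x_1,\dots,x_d$, the operator $\E\,\rho(u(g))$ commutes with $\rho(B)$, so it is a scalar $\varphi_\rho(u)$ of modulus at most~$1$. Taking traces, we see that $\varphi_\rho(u)$ depends only on the conjugacy class of~$u$. Put
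$$
\varphi_j(u)=\sup\{|\varphi_\rho(u)| \mid \rho\text{ has level greater than }j\}.
$$

\begin{lemma}\label{l-mix}
Let $\xi$ be a unit vector in a representation $V$ of $B$ whose restriction to $N_j$ has no one-dimensional constituent. Let $\delta\geq 0$ be such that $|\varphi_\tau(u)|\leq\delta$ for every irreducible constituent $\tau$ of level greater than $j$ of the submodule of $V\otimes\overline V$ generated by $\xi\otimes\bar\xi$. Then
$$
\E\,|\langle \xi\,u(g),\xi\rangle|^2\leq \delta+1/r_{j+1}.
$$
\end{lemma}

\begin{proof}
Let $z_\tau$ be the isotypic components of the unit vector $z=\xi\otimes\bar\xi$. The left-hand side equals
$$
\E\,\langle z\,u(g),z\rangle=\sum_\tau\varphi_\tau(u)\|z_\tau\|^2.
$$
The terms of level greater than $j$ contribute at most $\delta$ in modulus. The others contribute at most the squared norm of the projection of $z$ onto the space of $N_j$-fixed vectors, that is, at most $\int_{N_j}|\langle\xi x,\xi\rangle|^2\,dx$, where the measure of $N_j$ is~$1$.

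Write $V$ as an orthogonal sum of irreducible $N_j$-modules $V_k$, and write $\xi=\sum\xi_k$ accordingly. Each $\dim V_k$ is greater than $1$ and divides the order of a finite quotient of $N_j$, so it is at least $r_{j+1}$. By the Schur orthogonality relations, the function $x\mapsto\langle\xi_kx,\xi_k\rangle$ on $N_j$ has $L^2$-norm $\|\xi_k\|^2/\sqrt{\dim V_k}$. By the triangle inequality the integral is at most $1/r_{j+1}$.
\end{proof}

\begin{proposition}\label{p-decay}
For every word $u$ we have $\varphi_j(u)\to0$ as $j\to\infty$.
\end{proposition}

\begin{proof}
We argue by induction on the length of $u$, and may assume that $u$ is cyclically reduced. Fix a variable $x_k$ occurring in~$u$. The Fox derivative of $u$ with respect to $x_k$ has the form
$$
\sigma=\partial u/\partial x_k=\pm u_1\pm\dots\pm u_s,
$$
where $s\geq1$ and the $u_l$ are distinct initial segments of $u$, possibly empty. The empty segment occurs only if $u$ begins with $x_k$, and $u$ itself occurs only if $u$ ends with~$x_k^{-1}$. These cannot both happen. Hence for $l\geq2$ the word $u_lu_1^{-1}$ is conjugate to a word shorter than $u$, and the induction hypothesis applies to it. If $u$ has length $1$, then $s=1$ and the induction hypothesis is not needed.

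\medskip
\emph{Step 1: complex modules.} Let $\varepsilon_i$ be the supremum of $\Pr[\xi\,\sigma(g)=0]$ over all unit vectors $\xi$ in irreducible representations of level~$i$. We claim that $\varepsilon_i\to0$.

If $\xi\,\sigma(g)=0$, then taking the inner product with $\xi\,u_1(g)$ gives
$$
\sum_{l\geq2}|\langle\xi\,(u_lu_1^{-1})(g),\xi\rangle|\geq1,
\qquad\text{and so}\qquad
\sum_{l\geq2}|\langle\xi\,(u_lu_1^{-1})(g),\xi\rangle|^2\geq 1/s.
$$
By \eqref{e-der} and Clifford's theorem, an irreducible representation of level $i\geq2$ has no one-dimensional constituent on~$N_{i-2}$. Markov's inequality and Lemma~\ref{l-mix} now yield
$$
\varepsilon_i\leq s\sum_{l\geq2}\bigl(\varphi_{i-2}(u_lu_1^{-1})+1/r_{i-1}\bigr),
$$
which tends to~$0$.

\medskip
\emph{Step 2: reduction modulo $r_i$.} From now on $i\geq 2$ is so large that $b=|B_{i-1}|\geq s$. Put $r=r_i$. We regard $M=A_i/\Phi(A_i)$ as a left $\mathbb F_rB_{i-1}$-module under conjugation, and its dual $M^*$ as a right module. We claim that
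\begin{equation}\label{e-mod}
\Pr[\lambda\,\sigma(g)=0]\leq\varepsilon_{i-1}\qquad\text{for every nonzero }\lambda\in M^*.
\end{equation}

Let $Y$ be the set of tuples $h\in B_{i-1}^d$ with $\lambda\,\sigma(h)=0$, and let $\alpha$ be the sum of the elements of $A_{i-1}$ in the group ring. By (T2) the subgroup $A_{i-1}$ fixes no nonzero vector of $M^*$, so $\lambda\alpha=0$. Consider the equations
$$
z\alpha=0,\qquad z\,\sigma(h)=0\quad(h\in Y)
$$
for an element $z$ of the group ring of~$B_{i-1}$. They form a homogeneous linear system in $b$ unknowns with integer coefficients of modulus at most~$b$. The irreducible module $M^*$ embeds in the regular module, so the system has a nonzero solution over~$\mathbb F_r$. Thus all its $b\times b$ minors are divisible by~$r$. Their moduli are at most $b!\,b^b\leq b^{2b}<r$, so they vanish.

Hence there is a nonzero solution $z\in\mathbb CB_{i-1}$. Let $\xi$ be a nonzero component of $z$ in a decomposition of the regular module into irreducible summands. Since $\xi\alpha=0$, the summand containing $\xi$ has level $i-1$. Since $\xi\,\sigma(h)=0$ for all $h\in Y$, we obtain \eqref{e-mod}.

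\medskip
\emph{Step 3: the next level.} Let $\rho$ be an irreducible representation of level $i$, regarded as a representation of~$B_i$.

Suppose first that $\rho$ is trivial on $\Phi(A_i)$. There are a unit vector $\xi$ and a nonzero $\lambda\in M^*$ such that $\xi a=\zeta^{\lambda(a)}\xi$ for all $a\in A_i$, where $\zeta$ is a primitive $r$th root of unity. Write the image of $g$ in $B_i^d$ as $(a_1h_1,\dots,a_dh_d)$, where the $a_m\in A_i$ and $h_m\in B_{i-1}$ are independent and uniformly distributed. Moving the $a_m$ to the left, we get
$$
\xi\,u(g)=\zeta^{\,t}\,\xi\,u(h),\qquad\text{where}\quad
t=\sum_{m=1}^d\Bigl(\lambda\,\frac{\partial u}{\partial x_m}(h)\Bigr)(a_m).
$$
The average over $a_k$ is zero unless $\lambda\,\sigma(h)=0$. By \eqref{e-mod},
\begin{equation}\label{e-ab}
|\varphi_\rho(u)|=\|\E\,\xi\,u(g)\|\leq\varepsilon_{i-1}.
\end{equation}

Now suppose that $\rho$ is nontrivial on $\Phi(A_i)=[A_i,A_i]$. By Clifford's theorem it has no one-dimensional constituent on~$N_{i-1}$. Let $\xi$ be a unit eigenvector of the abelian normal subgroup $\Phi(A_i)$. This subgroup fixes $\xi\otimes\bar\xi$, so it acts trivially on the submodule generated by $\xi\otimes\bar\xi$. Therefore \eqref{e-ab} applies to all constituents of that submodule of level greater than $i-1$. By Lemma~\ref{l-mix},
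$$
|\varphi_\rho(u)|^2=|\E\,\langle\xi\,u(g),\xi\rangle|^2\leq\E\,|\langle\xi\,u(g),\xi\rangle|^2\leq\varepsilon_{i-1}+1/r_i.
$$
In both cases the bound tends to $0$ as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}]
Let $u$ be a word. Decomposing the regular character of $B_i$, we find that
$$
\Pr[u(g)=1]\leq\Pr[u(g)\in N_i]=\frac1{|B_i|}\sum_\rho(\dim\rho)^2\varphi_\rho(u)
\leq\varphi_{i-1}(u)+\frac{|B_{i-1}|}{|B_i|},
$$
where $\rho$ runs over the irreducible representations of level at most~$i$. By Proposition~\ref{p-decay} we have $\Pr[u(g)=1]=0$. There are only countably many words, and the theorem follows.
\end{proof}

\section{Normal series of profinite groups}

This section is devoted to Theorem~\ref{series}. Let $\mathscr N_w$ be the class of profinite groups in which every pronilpotent subgroup generated by $w$-values has finite exponent. In such a group all $w$-values have finite order, and this property passes to quotients of subgroups. The following lemma is what we need about quotients beyond that.

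\begin{lemma}\label{l-lift}
Let $w$ be any word, and let $L/M$ be a pronilpotent normal section of a group $G\in\mathscr N_w$. If $L/M$ is generated by $w$-values of $G/M$, then it has finite exponent.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma there is a subgroup $H$ minimal subject to $G=HM$. Let $Q$ be a Sylow subgroup of $H\cap L$. As $L/M$ is pronilpotent, $Q(H\cap M)$ is normal in~$H$. The Frattini argument gives $H=N_H(Q)(H\cap M)$, and so $H=N_H(Q)$ by minimality. Thus $H\cap L$ is pronilpotent. Each $w$-value of $G/M$ lying in $L/M$ is the image of an element of $H_w\cap L$. Hence $L/M$ is an image of the pronilpotent subgroup $\langle H_w\cap L\rangle$, which has finite exponent.
\end{proof}

For the rest of the section we assume that $w$ detects $v$ and that $G\in\mathscr N_w$, and we put $K=v(G)$. We first deal with one prime at a time.

\begin{lemma}\label{l-cover}
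Let $P$ be a Sylow $p$-subgroup of $G$, and let $L/M$ be a pro-$p$ normal section such that $L=[L,K]M$. Then $L=\langle G_w\cap P\cap L\rangle M$.
\end{lemma}

\begin{proof}
Put $Q=P\cap L$ and $H=N_G(Q)$. Then $L=QM$, and $G=HM$ by the Frattini argument. It suffices to show that the normal subgroup $Q_0=\langle H_w\cap Q\rangle(Q\cap M)$ of $H$ is equal to~$Q$.

Otherwise there is a chief factor $Q/Q_1$ of $H$ with $Q_1\geq Q_0$. It contains no nontrivial $w$-value of $H/Q_1$, so $[Q,v(H)]\leq Q_1$ by Lemma~\ref{l-prof}. Since $KM=v(H)M$, it follows that $L=[L,K]M\leq Q_1M$. This is impossible, because $Q\cap Q_1M=Q_1$.
\end{proof}

\begin{lemma}\label{l-sylow}
Let $S=X/Y$ be a prosoluble normal section of $G$ with $X\leq K$. Then every Sylow subgroup of $\gamma_\infty(S)$ has finite exponent.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. The subgroup $U=\langle G_w\cap P\rangle$ has finite exponent. Let bars denote images in a finite quotient of $G/Y$, and define
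$$
R_1=O^p(\overline X),\qquad L_i=O^{p'}(R_i),\qquad R_{i+1}=O^p(L_i).
$$
These subgroups form a normal series, which reaches $1$ as $\overline X$ is soluble. The Sylow $p$-subgroup of $R_i/[L_i,R_i]R_{i+1}$ is central and hence a direct factor. Since $O^p(R_i)=R_i$, it is trivial; that is, $L_i=[L_i,R_i]R_{i+1}$.

As $R_i\leq\overline K$, Lemma~\ref{l-cover} shows that $L_i=(\overline U\cap L_i)R_{i+1}$ for all~$i$. Therefore $\overline U\cap R_1$ is a Sylow $p$-subgroup of $R_1$. But $R_1\geq\gamma_\infty(\overline X)$, so the exponent of a Sylow $p$-subgroup of $\gamma_\infty(\overline X)$ divides that of~$U$. This holds in every finite quotient.
\end{proof}

We now turn to the number of primes.

\begin{lemma}\label{l-primes}
For every normal section $S$ of $G$ there is a finite set of primes $\Sigma(S)$ with the following property: if $r\notin\Sigma(S)$ and $\pi$ is any finite set of primes, then $K$ centralizes every chief $r$-factor of $G$ within $O_\pi(S)$.
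\end{lemma}

\begin{proof}
Let $S=X/Y$. We work in $\Gamma=G/Y$ and suppose that the lemma is false. Starting from $\pi_0=\varnothing$, we choose primes $r_i$, finite sets of primes $\pi_i\supseteq\pi_{i-1}$, and open normal subgroups $N_i<F_i$ of $\Gamma$. We write $M_i=O_{\pi_i}(S)$.

At the $i$th step, choose $r_i$ and $\pi_i$ so that $r_i\notin\pi_{i-1}$, the prime $r_i$ does not divide $|\Gamma:N_j|$ for $j<i$, and there is a chief $r_i$-factor within $M_i$ not centralized by~$K$. Since $M_{i-1}$ is a pro-$r_i'$ group, an isomorphic chief factor occurs within the image of $M_i$ in some finite quotient of $\Gamma/M_{i-1}$. We write this factor as $F_i/N_i$, where $N_i$ is open and
$$
M_{i-1}\leq N_i<F_i\leq M_iN_i.
$$

A Sylow $r_i$-subgroup of $F_i\cap M_i$ maps onto $F_i/N_i$. It lies in $N_j$ for $j<i$ by the choice of $r_i$, and for $j>i$ because $M_i\leq N_j$. Hence, for $F=\bigcap F_i$ and $N=\bigcap N_i$, the natural embedding $F/N\to\prod_iF_i/N_i$ is an isomorphism. By Lemma~\ref{l-prof} each factor of this product is generated by $w$-values of $\Gamma/N$. Thus $F/N$ is an abelian normal section of infinite exponent generated by $w$-values, contrary to Lemma~\ref{l-lift}.
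\end{proof}

The next proposition is the central step of the proof. We shall use three known facts.

First, if a soluble normal subgroup $E$ of a finite group centralizes all chief $r$-factors of that group within $E$, then $E$ has a normal $r$-complement.

Second, the $r$-length of a finite soluble group is bounded in terms of the exponent of its Sylow $r$-subgroup (\cite{hh} for odd $r$, and \cite{hoare} for $r=2$). By \cite[Lemma~2]{wil} it follows that a prosoluble group whose Sylow $r$-subgroup has finite exponent has a finite characteristic series with pro-$r$ and pro-$r'$ factors.

Third, let a finite $r'$-group $B$ act on a finite $r$-group, and let $a\in B$ act nontrivially. Then there is a $B$-invariant subgroup $A$ with $\Phi(A)=[A,A]\leq Z(A)$ such that $B$ acts irreducibly, and $a$ nontrivially, on $A/\Phi(A)$ \cite[Theorem~5.3.8]{go}.

\begin{proposition}\label{p-primes}
Let $D=X/Y$ be a prosoluble normal section of $G$ with $X\leq K$. If all Sylow subgroups of $D$ have finite exponent, then $\gamma_\infty(D)$ has finite exponent.
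\end{proposition}

\begin{proof}
It suffices to show that $\pi(\gamma_\infty(D))$ is finite. Assuming the contrary, we shall construct a sparse tower. All sections below are normal sections of $G$ lying between $Y$ and~$X$. Call an element \emph{active} on a section $S$ if, for infinitely many primes $q$, it acts nontrivially on some chief $q$-factor of $G$ within~$S$. We begin with an observation.

\smallskip
$(*)$ \emph{Let $A$ be a finite $r$-subgroup of a section $S$ such that $A\not\leq O_\pi(S)$ for all finite~$\pi$. Then some element of $A$ is active on a pro-$r'$ section lying within~$S$.}
\smallskip

Indeed, suppose that no element of $A$ is active on $S$, and let $E\leq S$ be the subgroup generated by the $G$-conjugates of~$A$. There is a finite set $\pi\ni r$ such that $E$ centralizes all chief $q$-factors within $S$ for $q\notin\pi$. For such $q$ the finite quotients of $E$ have normal $q$-complements. Being generated by $r$-elements, they are $q'$-groups. Thus $E\leq O_\pi(S)$, a contradiction. So some $a\in A$ is active on~$S$. Now $S$ has a finite characteristic series with pro-$r$ and pro-$r'$ factors, and every chief factor within $S$ is $G$-isomorphic to a chief factor within one of them. Hence $a$ is active on one of the pro-$r'$ factors, which proves~$(*)$.

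We now construct sections $S_i=X_i/Y_i$, each lying within the preceding one, and finite subgroups $A_i\trianglelefteq B_i\leq X/Y_i$ such that $\pi(B_i)\cap\pi(S_i)=\varnothing$ and some element $a_i\in A_i$ is active on~$S_i$.

Choose $r_1\in\pi(\gamma_\infty(D))\setminus\Sigma(D)$. Then $D$ has no normal $r_1$-complement, so some chief $r_1$-factor $L/M$ of $G$, with $M<L\leq D$, is not centralized by~$D$. Take an $r_1$-element $x\in L\setminus M$; it has finite order. If $x\in O_\pi(D)$ with $\pi$ finite, then $L/M$ is $G$-isomorphic to a chief factor within $O_\pi(D)$, contrary to Lemma~\ref{l-primes}. So $(*)$ applies to $\langle x\rangle$ and provides~$S_1$. Let $A_1=B_1$ be the image of $\langle x\rangle$ in $X/Y_1$.

Suppose that $S_i$, $A_i$ and $B_i$ have been constructed. Choose a prime $r=r_{i+1}$ such that
$$
r\notin\Sigma(S_i),\qquad r>|B_i|^{2|B_i|},
$$
and $a_i$ acts nontrivially on a chief $r$-factor within~$S_i$. Since the action of $B_i$ on $S_i$ is coprime, there is a $B_i$-invariant Sylow $r$-subgroup $P$ of $S_i$, by \cite[Theorem~6.2.2]{go} and an inverse limit argument. As $P$ covers the chosen chief factor, it is not centralized by~$a_i$. By Zelmanov's theorem $P$ is locally finite, so it has a finite $B_i$-invariant subgroup not centralized by~$a_i$. Inside the latter we choose a $B_i$-invariant subgroup $A$ with $\Phi(A)=[A,A]\leq Z(A)$ such that $B_i$ acts irreducibly, and $a_i$ nontrivially, on $A/\Phi(A)$.

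Suppose that $A\leq O_\pi(S_i)$ with $\pi$ finite. Pass to a finite quotient of $G/Y_i$ in which $AB_i$ embeds, and intersect $A$ with a chief series passing through the image of $O_\pi(S_i)$. By Lemma~\ref{l-primes} the $r'$-element $a_i$ centralizes all factors of the resulting series of $A$. Then it centralizes $A$, a contradiction.

Thus $(*)$ applies to $A$ and provides a pro-$r'$ section $S_{i+1}$ within~$S_i$. Let $A_{i+1}$ and $B_{i+1}$ be the images of $A$ and $AB_i$ in $X/Y_{i+1}$. The kernel of $AB_i\to B_{i+1}$ is contained in $AB_i\cap S_i=A$. It is a proper subgroup of $A$, because $A$ contains an element active on~$S_{i+1}$. Being $B_i$-invariant, it lies in $\Phi(A)$. Hence $B_{i+1}\cong A_{i+1}\rtimes B_i$, and (T1)--(T3) hold. This completes the construction of a sparse tower.

Let $H_i$ be the preimage in $G$ of $S_iB_i$, and let $f_i\colon H_i\to B_i$ be the projection with kernel~$X_i$. Then $H_{i+1}\leq H_i$, and the $f_i$ are compatible with the maps $B_{i+1}\to B_i$. For each element $(b_i)$ of the inverse limit $B$, the sets $f_i^{-1}(b_i)$ are nested, compact and nonempty. Therefore $\bigcap H_i$ maps onto~$B$. By Theorem~\ref{tower} the group $B$ has a $w$-value of infinite order, and hence so does~$G$. This contradicts $G\in\mathscr N_w$.
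\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
Let $P$ be a Sylow $2$-subgroup of $K=v(G)$. Then $w(P)$ has finite exponent $e$, say, and $P$ satisfies the nontrivial law $w^e=1$. By a theorem of Fumagalli, Leinen and Puglisi \cite{flp}, the nonsoluble length of a finite group is bounded in terms of the length of any nontrivial law of its Sylow $2$-subgroup. In other words, the finite quotients of $K$ have normal series of bounded length whose factors are soluble or are direct products of non-abelian simple groups. By \cite[Lemmas~2 and~3]{wil}, the group $K$ has a finite characteristic series whose factors are prosoluble or are Cartesian products of non-abelian finite simple groups.

By the theorem of Jones \cite{jones}, each law $w^n=1$ holds in only finitely many non-abelian finite simple groups. So a Cartesian product of infinitely many pairwise non-isomorphic such groups has a $w$-value of infinite order. It follows that the factors of the second kind have finite exponent.

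For a prosoluble factor $S$, put $D=\gamma_\infty(S)$. Then $S/D$ and $D/\gamma_\infty(D)$ are pronilpotent, while $\gamma_\infty(D)$ has finite exponent by Lemma~\ref{l-sylow} and Proposition~\ref{p-primes}. Refining the series in this way proves the theorem.
\end{proof}

\section{Main results}

It remains to deal with the pronilpotent factors. We use Mann's theorem \cite{mann}: the exponent of the derived subgroup of a finite group $E$ is bounded in terms of the exponent of $E/Z(E)$.

\begin{lemma}\label{l-final}
Let $G\in\mathscr N_w$, and let $m\geq1$. Suppose that
\begin{itemize}
\item[(i)] $w(G)$ has a finite series of subgroups normal in $G$ whose factors are pronilpotent or of finite exponent;
\item[(ii)] whenever a pronilpotent normal subgroup $N$ of a quotient $\Gamma$ of $G$ contains no nontrivial $w$-value of $\Gamma$, the subgroup $w(\Gamma)$ centralizes all chief factors of $\Gamma$ within~$N^m$.
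\end{itemize}
Then $w(G)$ has finite exponent.
\end{lemma}

\begin{proof}
We move down the series in (i). It suffices to consider a quotient $\Gamma$ of $G$ and a pronilpotent normal subgroup $N$ of $\Gamma$, contained in $W=w(\Gamma)$, such that $W/N$ has finite exponent, and to prove that $W$ has finite exponent. In doing so we may factor out normal subgroups of finite exponent.

By Lemma~\ref{l-lift} we may factor out $\langle\Gamma_w\cap N\rangle$, after which $N$ contains no nontrivial $w$-value. Replacing $N$ by $N^m$, we may assume by (ii) that $W$ centralizes all chief factors within~$N$. Then, in every finite quotient of $\Gamma$,
\begin{equation}\label{e-hyper}
\text{the Sylow $p$-subgroup of $N$ is centralized by $O^p(W)$, for each prime $p$.}
\end{equation}

Put $E=\gamma_\infty(W)$. The quotient $W/E$ has finite exponent by Lemma~\ref{l-lift}. By \eqref{e-hyper} we have $[N,E]=1$, so $E/Z(E)$ has finite exponent. By Mann's theorem so does $[E,E]$, and we may assume that $E$ is abelian.

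Now pass to any finite quotient of $\Gamma$, keeping the notation. The Sylow $p$-subgroup $E_p$ of $E$ is an abelian normal Sylow subgroup of $O^p(W)$. The latter has no nontrivial $p$-quotient, so $E_p=[E_p,O^p(W)]$. By coprime action, no nontrivial element of $E_p$ is centralized by $O^p(W)$. Hence $N\cap E=1$ by \eqref{e-hyper}, and $E$ embeds in $W/N$. Since this holds in every finite quotient, $E$ has finite exponent, and so does~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite{py} we have $G\in\mathscr N_w$. In view of Zelmanov's theorem it is enough to verify conditions (i) and (ii) of Lemma~\ref{l-final}.

Suppose first that $w$ is detecting. Condition (i) is Theorem~\ref{series} with $v=w$. Let $N$ and $\Gamma$ be as in (ii), and let $L/M$ be a chief factor within~$N$. A $w$-value of $\Gamma/M$ lying in $L/M$ lifts to a $w$-value in $N$, so it is trivial. By Lemma~\ref{l-prof} the factor $L/M$ is centralized by $w(\Gamma)$. Thus (ii) holds with $m=1$.

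Now let $w=c(u_1,\dots,u_k)$ with non-commutator words~$u_i$. There is $n\geq1$ such that every $n$th power is a $u_i$-value for all~$i$. We use the fact that for normal subsets $X_1$ and $X_2$ of a group,
\begin{equation}\label{e-gen}
[\langle X_1\rangle,\langle X_2\rangle]=\langle[a,b]\mid a\in X_1,\ b\in X_2\rangle.
\end{equation}
By Lemma~\ref{l-powers} the word $w$ detects $v=c(x_1^{n^2},\dots,x_k^{n^2})$. By \eqref{e-gen} we have $v(G)=c(G^{n^2})$, so $G^{n^2}/v(G)$ is soluble. Hence the series of $v(G)$ given by Theorem~\ref{series} extends to a series of $G$ of the same kind. Intersecting it with $w(G)$ gives~(i).

Let $N$ and $\Gamma$ be as in (ii), and put $W=w(\Gamma)$. The $u_1$-values lying in $N$ generate a subgroup containing~$N^n$. The word $w$ is obtained from $u_1$ by at most $k-1$ successive commutations with words in new variables, and the verbal subgroups of these words contain~$W$. By repeated use of \eqref{e-gen},
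$$
[N^n,\underbrace{W,\dots,W}_{k-1}]\leq\langle\Gamma_w\cap N\rangle=1.
$$
Thus (ii) holds with $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
The condition is obviously necessary. Suppose that it holds, and let $y$ be a variable not occurring in~$w$. For $a\in G_w$ and $g\in G$, both $a=1^{-1}a$ and $[a,g]=a^{-1}a^g$ are quotients of two $w$-values. By \cite{py} the group $G$ therefore belongs to both $\mathscr N_w$ and $\mathscr N_{[w,y]}$. The word $[w,y]$ is detecting by Proposition~\ref{words}(c), so its verbal subgroup $[w(G),G]$ has finite exponent by Theorem~\ref{main}. The abelian section $w(G)/[w(G),G]$ has finite exponent by Lemma~\ref{l-lift}. Hence $w(G)$ has finite exponent, and it is locally finite by Zelmanov's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
Suppose that finite groups $G_1,G_2,\dots$ all satisfy (a), or all satisfy (b), for the same $w$ and $e$, and that the exponents of the $w(G_i)$ are unbounded. Projecting onto the factors, we see that the Cartesian product $G=\prod G_i$ satisfies the corresponding condition on pronilpotent subgroups, with the same~$e$. Hence $w(G)$ has finite exponent by Theorem~\ref{main} or~\ref{all}, and \cite{py} is not needed in this application. But $w(G)$ maps onto every $w(G_i)$, a contradiction.
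\end{proof}

We finish by showing that single $w$-values are not enough in Theorem~\ref{all}.

\begin{example}\label{example}
The group $H=SL_2(5)$ embeds in $SL_2(11)$. As its order is prime to $11$, it also embeds in $SL_2(\mathbb Z_{11})$, where $\mathbb Z_{11}$ is the ring of $11$-adic integers. A nontrivial matrix of finite order in this group has no eigenvalue~$1$. So in the profinite group $G=V\rtimes H$, where $V=\mathbb Z_{11}^2$, we have $C_V(a)=1$ for all $a\notin V$. In particular, every such $a$ has order dividing~$120$.

Let $F$ be the free group on $x,y$, and let $R_1,\dots,R_t$ be all its normal subgroups with quotient isomorphic to $H/Z(H)\cong\mathrm{Alt}(5)$. Then $F$ maps onto the perfect group $\prod F/R_i$, and so does the fourth derived subgroup~$F^{(4)}$. We can therefore choose a word $w\in F^{(4)}$ lying in none of the~$R_i$.

If the images of $g_1,g_2\in G$ generate $H/Z(H)$, then $w(g_1,g_2)\notin V$. Otherwise these images generate a metabelian group, so $\langle g_1,g_2\rangle$ has derived length at most $4$ and $w(g_1,g_2)=1$. Thus nontrivial $w$-values exist, and all of them lie outside~$V$.

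If a pronilpotent subgroup $P$ contains a nontrivial $w$-value $a$, then $P\cap V\leq C_V(a)=1$, so that $|P|$ divides~$120$. Nevertheless $w(G)$ contains $[V,a]\cong V$ and is not periodic.
\end{example}

\end{document}
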